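# The Schreier types of quasi-greedy bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $(\alpha,\beta)$-quasi-greedy bases exist for all countable ordinals $\alpha,\beta$. This answers a question of Beanland and Chu, which Beanland, Chu, Schlumprecht and Zsák had settled for $\beta\le\alpha+1$. A single reflexive space has bases of all these kinds, whereas for $1\le\beta<\omega_1$ no space of finite cotype has one. We determine all possible pairs of Schreier unconditionality and democracy indices, including the limit cases.

## 1. Introduction

Spaces are real or complex, and *basis* means semi-normalized Schauder basis. For a basis $(e_i)$ and a finite set $A$, let $P_A$ be the coordinate projection and let $1_A=\sum_{i\in A}e_i$. A finite set $\Lambda$ is *greedy* for $x$ if $|e_i^*(x)|\ge|e_j^*(x)|$ whenever $i\in\Lambda$ and $j\notin\Lambda$. The basis is *quasi-greedy* if there is $C$ with $\|P_\Lambda x\|\le C\|x\|$ for all such $x$ and $\Lambda$.

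For each countable limit ordinal $\lambda$, fix a strictly increasing sequence $(\lambda[n])_{n\ge1}$ with supremum $\lambda$. The associated *Schreier hierarchy* [1] is defined as follows. Every family contains $\emptyset$, the nonempty members of $\mathcal S_0$ are the singletons, and
$$\mathcal S_{\gamma+1}=\Big\{\bigcup_{l=1}^mA_l: m\le A_1<\dots<A_m,\ A_l\in\mathcal S_\gamma\Big\},$$
$$\mathcal S_\lambda=\{A: A\in\mathcal S_{\lambda[n]}\text{ for some }n\le\min A\}.$$
This includes the conventions of [5, 6]. The families are hereditary. For $\gamma<\delta$ there is $n$ such that
$$n<A\in\mathcal S_\gamma\ \Longrightarrow\ A\in\mathcal S_\delta. \tag{1}$$
We let $\mathcal S_{\omega_1}$ be the family of all finite subsets of $\mathbb N$.

A basis is *$\mathcal S_\gamma$-unconditional* if $\sup_{A\in\mathcal S_\gamma}\|P_A\|<\infty$. It is *$\mathcal S_\gamma$-democratic* if there is $C$ with $\|1_A\|\le C\|1_B\|$ whenever $A\in\mathcal S_\gamma$ and $|A|\le|B|<\infty$. Both properties hold for $\gamma=0$, and by (1) both pass to smaller ordinals. A basis is *$\mathcal S_\gamma$-greedy* exactly when it is quasi-greedy and has both properties [5].

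Let $u$ be the least $\gamma\le\omega_1$ for which the basis is not $\mathcal S_\gamma$-unconditional, with $u=\infty$ if it is unconditional. Define $d$ in the same way for democracy. We call $(u,d)$ the *type* of the basis. An **$(\alpha,\beta)$-quasi-greedy basis** in the sense of [5, 6] is a quasi-greedy basis of type $(\alpha+1,\beta+1)$, where $\infty+1=\infty$.

### Previous results

Beanland and Chu [5] constructed $(0,0)$-, $(\alpha,\infty)$- and $(\infty,\alpha)$-quasi-greedy bases, and asked whether every pair $(\alpha,\beta)$ occurs. Beanland, Chu, Schlumprecht and Zsák [6] obtained all countable pairs with $\beta\le\alpha+1$, in spaces depending on the pair. They left the range $\beta\ge\alpha+2$ open.

Beanland and Chu also asked whether a basis that is $\mathcal S_\alpha$-greedy for every countable $\alpha$ must be greedy. Shiliaev [15] proved that it must, for a suitably chosen hierarchy, under a hypothesis equivalent to $\mathfrak b=\omega_1$; see also Beanland and Rosendal [7]. He suggested that a counterexample might exist otherwise.

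### New results

For a nonnegative sequence $\nu$, write
$$\nu(A)=\sum_{i\in A}\nu(i),\qquad |\nu|_\gamma=\sup_{A\in\mathcal S_\gamma}\nu(A).$$
Consider the following property of the hierarchy.

> $(*)$ There is $\nu\ge0$ with $\nu(\mathbb N)=\infty$ and $|\nu|_\gamma<\infty$ for all $\gamma<\omega_1$.

Put $\mathcal I=[1,\omega_1]$ if $(*)$ holds, and $\mathcal I=[1,\omega_1)$ otherwise. Thus $(*)$ plays no role for countable indices.

**Theorem A.** *The types of quasi-greedy bases are exactly the pairs in $(\mathcal I\cup\{\infty\})^2$, and each occurs in a reflexive space. In particular, an $(\alpha,\beta)$-quasi-greedy basis exists for all countable $\alpha,\beta$.*

**Theorem B.** *There is a reflexive space $\mathfrak R$ with an unconditional basis that has a quasi-greedy basis of every type in $\mathcal I\times(\mathcal I\cup\{\infty\})$. So does every space with a basis that contains a complemented copy of $\mathfrak R$.*

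The next theorem shows that "reflexive" cannot be improved to "superreflexive".

**Theorem C.**

1. *In a space of finite cotype, every quasi-greedy $\mathcal S_1$-democratic basis is democratic. Thus $d\in\{1,\infty\}$ for its quasi-greedy bases.*
2. *Suppose $Y$ has a basis and contains a complemented copy of $\ell_p$, where $1\le p<\infty$. For every $\xi\in\mathcal I$, the space $Y$ has a quasi-greedy basis of type $(\xi,\infty)$. If $p\ne1,2$, it also has one of type $(\xi,1)$.*

For example, $L_1[0,1]$ and $\ell_p\oplus\ell_q$ ($1\le p<q<\infty$) have no greedy basis, but they have an $\mathcal S_\alpha$-greedy basis for each countable $\alpha$.

**Theorem D.** *In ZFC, some Schreier hierarchy satisfies $(*)$. If $\mathfrak p>\omega_1$, for instance under $\mathrm{MA}+\neg\mathrm{CH}$, then every Schreier hierarchy satisfies $(*)$.*

For these hierarchies, Theorem C gives a conditional basis of $\ell_2$ that is $\mathcal S_\alpha$-greedy for all $\alpha<\omega_1$. The second question of Beanland and Chu therefore has a negative answer for them.

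We treat the two indices separately. Section 3 shows how to prescribe $u$ while preserving all the norms $\|1_A\|$ up to a constant. Section 4 constructs unconditional bases with prescribed $d$ to which this applies.

## 2. Thin probability vectors

A *probability vector* is a finitely supported, nonnegative, rational sequence with sum $1$. For a nonzero $v\ge0$ in $c_{00}$, let $\min^+v$ be its smallest nonzero value. Note that $|v|_0=\max v$. The following lemma is a variant of the repeated averages construction [1, 4].

**Lemma 1.** *Let $\xi\in\mathcal I$. There are sets $\Gamma_1(\xi)\subset\Gamma_2(\xi)\subset\cdots$, containing $0$ and with union $[0,\xi)$, with the following property. For all $k,n,N\in\mathbb N$ and $\varepsilon,\theta\in(0,1)$, there are probability vectors $\mu_1,\dots,\mu_N$ with supports $n<F_1<\dots<F_N$ such that*

- $F_1\cup\dots\cup F_N\in\mathcal S_\xi$;
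- $|\mu_j|_\gamma\le\varepsilon$ *for all $j\le N$ and $\gamma\in\Gamma_k(\xi)$;*
- $\max\mu_{j+1}\le\theta\min^+\mu_j$ *for $j<N$.*

*Proof.* For countable $\xi$, it suffices to prove the conclusion with an arbitrary finite set $\Gamma$, $0\in\Gamma\subset[0,\xi)$, in place of $\Gamma_k(\xi)$. We use induction on $\xi$.

Let $\delta=\max\Gamma$. By (1), after enlarging $n$, we may replace the first two requirements by $\bigcup F_j\in\mathcal S_{\delta+1}$ and $|\mu_j|_\delta\le\varepsilon$. Fix an integer $L\ge\max(2/\varepsilon,1/\theta)$.

If $\delta=0$, take the uniform vectors on successive intervals of lengths $L,L^2,\dots,L^N$, placed beyond $n+L+\dots+L^N$.

Suppose $\delta>0$. We claim that for every $m\in\mathbb N$ and $\tau\in(0,1)$ there is a probability vector $\rho$ with $m<\operatorname{supp}\rho\in\mathcal S_\delta$ and
$$\max\rho\le\tau,\qquad \rho(A)\le\tau\quad\text{whenever }A\in\mathcal S_\delta\text{ and }\min A\le m.$$
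Indeed, by the definition of $\mathcal S_\delta$, there is a finite $\Gamma'\subset[0,\delta)$ such that each such $A$ is a union of at most $m$ members of $\bigcup_{\gamma\in\Gamma'}\mathcal S_\gamma$. Apply the induction hypothesis for $\delta$ with $\Gamma'\cup\{0\}$, $N=1$ and accuracy $\tau/m$.

Use the claim to choose $\rho_1,\dots,\rho_{NL}$ successively, starting beyond $\max(n,NL)$. When choosing $\rho_{l+1}$, take
$$m=\max\operatorname{supp}\rho_l,\qquad \tau=L^{-1}\min{}^+\rho_l.$$
Let $\mu_j$ be the average of $\rho_{(j-1)L+1},\dots,\rho_{jL}$. The union of the supports is in $\mathcal S_{\delta+1}$, and $\max\mu_{j+1}\le L^{-1}\min^+\mu_j$. If $A\in\mathcal S_\delta$ and $l$ is the first index with $\rho_l(A)>0$, then $\rho_{l'}(A)\le1/L$ for all $l'>l$. Hence $\mu_j(A)\le2/L\le\varepsilon$.

Finally, let $\xi=\omega_1$, and take $\nu$ from $(*)$. After scaling, and decreasing each value by at most a factor $2$, we may assume that $\nu$ is rational and $\nu\le1$. Put $\Gamma_k(\omega_1)=\{\gamma<\omega_1:|\nu|_\gamma\le k\}$. Every tail of $\operatorname{supp}\nu$ contains finite sets $F$ with $\nu(F)$ arbitrarily large. The normalized restriction $\mu$ of $\nu$ to $F$ satisfies $|\mu|_\gamma\le k/\nu(F)$ for all $\gamma\in\Gamma_k(\omega_1)$, including $\gamma=0$. Choose $N$ such restrictions successively. ∎

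## 3. Prescribing the unconditionality index

A *sequence lattice* is a completion $Z$ of $c_{00}$ in which the unit vectors are semi-normalized and $|x|\le|y|$ implies $\|x\|_Z\le\|y\|_Z$. Partition $\mathbb N$ into intervals $J_1<J_2<\cdots$ with $|J_k|=k$.

**Definition.** Let $1\le p<\infty$ and $\xi\in\mathcal I$. A *$(p,\xi)$-system* in $Z$ consists of nonnegative vectors $v_j\in c_{00}$ with supports $F_1<F_2<\cdots$, and numbers $c_j>0$, satisfying the following conditions.

**(a)** We have $c_j\|v_j\|_p^p=1$, and for all $x,a\in c_{00}$,
$$\sum_jc_j\|P_{F_j}x\|_p^p\le\|x\|_Z^p,\qquad \Big\|\sum_ja_jv_j\Big\|_Z\le2\|a\|_p.$$

**(b)** For all $j$, $\max v_{j+1}\le\frac12\min^+v_j$.

**(c)** For each $\gamma<\xi$, the function $\sigma(A)=\sum_j\|P_Av_j\|_Z$ is bounded on $\mathcal S_\gamma$.

**(d)** For all $k$, $\bigcup_{j\in J_k}F_j\in\mathcal S_\xi$.

The next construction adapts the method of Dilworth, Kalton and Kutzarova [9] (see also [2]). Their method uses blocks with constant coefficients in a symmetric space. Here the space need not be symmetric, and the blocks are shaped to satisfy (c).

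**Proposition 2.** *Suppose $Z$ has a $(p,\xi)$-system. Let $Y$ be $\{0\}$ or a space with a basis. Then $Z\oplus Y$ has a quasi-greedy basis $(x_i)$ with $u=\xi$ such that, for some $C$ and all finite $A$,*
$$C^{-1}\|1_A\|_Z\le\Big\|\sum_{i\in A}x_i\Big\|\le C\|1_A\|_Z .$$
*In particular, $(x_i)$ has the same index $d$ as the unit vector basis of $Z$.*

*Proof.* **Step 1: an auxiliary basis.** We construct a normalized basis $(y_j)$ of a space $V\cong Y\oplus\ell_p$ such that
$$\sup_k\max_{B\subset J_k}\|P_B\|_{V\to V}=\infty. \tag{2}$$
The space $\ell_p$ has a normalized conditional basis $(g_n)$ [13]. So $\mathbb N$ splits into finite intervals $I_1<I_2<\cdots$ such that the projection onto some subset of $I_l$, with respect to $(g_n)$, has norm at least $l$.

Choose $k_1<k_2<\cdots$ with $k_l>|I_l|$. Place $(g_n)_{n\in I_l}$, in order, in the first positions of $J_{k_l}$. Fill the infinitely many remaining positions, in order, with a normalized basis of $Y\oplus\ell_p$. The result is a basis of $V=\ell_p\oplus(Y\oplus\ell_p)$ satisfying (2). Renorm $V$ so that this basis is normalized and bimonotone.

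**Step 2: the space.** Put
$$f_j(x)=c_j\sum_{i\in F_j}v_j(i)^{p-1}x(i).$$
Then $f_j(v_l)=\delta_{jl}$. Hölder's inequality and (a) give $\|(f_j(x))_j\|_p\le\|x\|_Z$. Thus $\Pi x=\sum_jf_j(x)v_j$ is a projection on $Z$ of norm at most $2$, with range isomorphic to $\ell_p$. Let $Q=\mathrm{Id}-\Pi$, and let $X$ be the completion of $c_{00}$ under
$$\|x\|_X=\|Qx\|_Z+\Big\|\sum_jf_j(x)y_j\Big\|_V.$$
The map $x\mapsto(Qx,\sum_jf_j(x)y_j)$ is a bijection from $c_{00}$ onto $Q(c_{00})\oplus\operatorname{span}(y_j)$. Hence
$$X\cong QZ\oplus\ell_p\oplus Y\cong Z\oplus Y.$$
We show that the unit vectors of $X$ have the required properties.

**Step 3: basic estimates.** For $x\in c_{00}$ and finite $A$,
$$\|P_Ax\|_Z\le(1+\sigma(A))\|x\|_X, \tag{3}$$
$$\|P_Ax\|_X\le(3+\sigma(A)^{p-1})\|P_Ax\|_Z. \tag{4}$$
When $p=1$, zeroth powers are read as $1$.

For (3), write $x=Qx+\sum_jf_j(x)v_j$ and use $|f_j(x)|\le\|x\|_X$. For (4), use $\|Q\|\le3$ and the following consequence of Hölder's inequality and (a):
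$$\sum_j|f_j(P_Ax)|\le\Big(\sum_jc_j\|P_Av_j\|_p^p\Big)^{1-1/p}\|P_Ax\|_Z\le\sigma(A)^{p-1}\|P_Ax\|_Z.$$

Let $D_k=\bigcup_{j<k}F_j$. The projection $P_{D_k}$ commutes with $Q$. Moreover, $f_j(P_{D_k}x)$ equals $f_j(x)$ for $j<k$ and vanishes for $j\ge k$. Therefore
$$\|P_{D_k}x\|_X\le\|x\|_X. \tag{5}$$

If $A$ meets at most one $F_j$, then $\sigma(A)\le2$. By (3) and (4), the unit vectors are therefore semi-normalized in $X$. Every initial interval of $\mathbb N$ is the disjoint union of some $D_k$ and a set meeting at most one $F_j$. So (3)–(5) show that the unit vectors form a Schauder basis of $X$.

**Step 4: $u=\xi$.** By (c), (3) and (4), the basis is $\mathcal S_\gamma$-unconditional for every $\gamma<\xi$.

Let $B\subset J_k$ and $A=\bigcup_{j\in B}F_j$. Then $A\in\mathcal S_\xi$ by (d). Since $\|\sum a_jv_j\|_X=\|\sum a_jy_j\|_V$, we have $\|P_A\|_{X\to X}\ge\|P_B\|_{V\to V}$. By (2), the basis is not $\mathcal S_\xi$-unconditional.

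**Step 5: splitting at a threshold.** Let $t>0$, and let $k$ be the least index with $\min^+v_k<t$. This index exists by (b), which also gives
$$\min{}^+v_j\ge2^{k-1-j}t\quad(j<k),\qquad \max v_j\le2^{k-j}t\quad(j>k). \tag{6}$$
We prove two claims, with a constant $C_p$ depending only on $p$.

*(i) If $z$ is supported in $D_k$ and $\|z\|_\infty\le t$, then $\|z\|_Z,\|z\|_X\le C_p$.*

By (6), $|P_{F_j}z|\le2^{j+1-k}v_j$ for $j<k$. Hence $\sum_{j<k}\|P_{F_j}z\|_Z\le4$. Now apply (4) to each $F_j$.

*(ii) Suppose $x\in c_{00}$, $\min(\|x\|_X,\|x\|_Z)\le1$, and $|x(i)|\ge t$ for $i\in\Lambda$. Then $P_{\Lambda\setminus D_k}x$ has norm at most $C_p$ in both $Z$ and $X$.*

By (3) or by the lattice property, $\|P_Ax\|_Z\le1+\sigma(A)$ for every finite $A$. In particular, $\|P_{F_j}x\|_Z\le3$. For $j>k$, (6) gives $P_\Lambda v_j\le2^{k-j}|P_{F_j}x|$. Consequently,
$$\sigma(\Lambda\setminus D_k)\le2+3\sum_{j>k}2^{k-j}=5.$$
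So $\|P_{\Lambda\setminus D_k}x\|_Z\le6$, and (4) bounds the norm in $X$.

**Step 6: quasi-greediness.** Let $x\in c_{00}$ with $\|x\|_X\le1$, and let $\Lambda\ne\emptyset$ be greedy for $x$. Put $t=\min_{i\in\Lambda}|x(i)|$. If $t=0$, then $P_\Lambda x=x$. Otherwise, take $k$ as in Step 5 and write
$$P_\Lambda x=P_{\Lambda\setminus D_k}x+P_{D_k}x-P_{D_k\setminus\Lambda}x.$$
By (ii), (5) and (i), $\|P_\Lambda x\|_X\le2C_p+1$. For general $x\in X$, apply this estimate to $P_{[1,n]}x$ with $n\ge\max\Lambda$, and let $n\to\infty$.

**Step 7: sums of basis vectors.** Given a finite $\Lambda\neq\emptyset$, choose $t>0$ so that $x=t1_\Lambda$ satisfies $\min(\|x\|_X,\|x\|_Z)=1$. Apply (i) and (ii) to the decomposition $x=P_{D_k}x+P_{\Lambda\setminus D_k}x$. This gives $\max(\|x\|_X,\|x\|_Z)\le2C_p$. Thus $\|1_\Lambda\|_X$ and $\|1_\Lambda\|_Z$ agree up to the factor $2C_p$. ∎

## 4. Prescribing the democracy index

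Call a pair $(w,h)$ of rational sequences *admissible* if
$$1=w_1\ge w_2\ge\dots>0,\qquad \sum_iw_i=\infty,\qquad 0\le h_i\le1.$$
Put $W(n)=w_1+\dots+w_n$. Let $Z(w,h)$ be the sequence lattice with norm
$$\|x\|^2=\sum_iw_i\,x^\downarrow(i)^2+\sum_ih_i|x(i)|^2,$$
where $x^\downarrow$ is the nonincreasing rearrangement of $|x|$. We use three facts.

- The space $Z(w,h)$ is reflexive. It embeds in $d(w,2)\oplus\ell_2$, and the Lorentz space $d(w,2)$ is reflexive [11, §4.e]. If $\inf w_i>0$, then $d(w,2)=\ell_2$.
- For disjointly supported vectors, $\|\sum x_j\|^2\le\sum\|x_j\|^2$. Indeed, the first term of the norm is the supremum of $\sum w_{\pi(i)}|x(i)|^2$ over permutations $\pi$.
- For finite $A$, $\|1_A\|^2=W(|A|)+h(A)$.

Intersecting with a weighted $\ell_2$ space goes back to Rosenthal [14]. The idea of alternating two growth regimes appears in [6, §3]. Below, $W$ alternates between being linear and being almost constant.

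**Proposition 3.** *For all $\xi,\eta\in\mathcal I$, there is an admissible pair $(w,h)$ such that $Z(w,h)$ has a $(2,\xi)$-system and its unit vector basis has $d=\eta$.*

*Proof.* Start with $w_1=1$ and $h_1=0$. Suppose that at the beginning of stage $k\ge1$ the two sequences are defined on $[1,n]$, and put $c=w_n$.

*First half of stage $k$.* Apply Lemma 1 for $\xi$, with these $k$ and $n$, and with
$$N=k,\qquad\theta=\tfrac14,\qquad\varepsilon\le16^{-k}c/W(n).$$
Index the resulting vectors $\mu_j$ and supports $F_j$ by $j\in J_k$. Put $v_j=(\mu_j/c)^{1/2}$ and $c_j=c$. Since $\max\mu_j\le\varepsilon$, we can take $\varepsilon$ so small that (b) also holds at the transition from the preceding stage.

Choose $m\ge\max\bigcup_{j\in J_k}F_j$ with $(m-n)c\ge1$. Set
$$w_i=h_i=c\qquad\text{for }i\in H_k:=(n,m].$$

*Second half of stage $k$.* Put $M_k=k(W(m)+1)$. Lemma 1 for $\eta$ gives a probability vector $\rho_k$ with support $m<G_k\in\mathcal S_\eta$ such that
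$$M_k|\rho_k|_\gamma\le2^{-k}\qquad(\gamma\in\Gamma_k(\eta)). \tag{7}$$
Let $n'=\max G_k$, and set
$$w_i=\min(c,1/n'),\qquad h_i=M_k\rho_k(i)\qquad\text{for }m<i\le n'.$$
This completes stage $k$. The resulting pair is admissible, because $w(H_k)\ge1$ and (7) holds for $\gamma=0$.

*Verification of the system.* Conditions (b) and (d) hold by construction. So do the normalization and the first inequality in (a), because $h=c_j$ on $F_j$.

Let $j\in J_k$, with $n$ and $c$ as in stage $k$. Since $w_i\le c$ for all $i>n$, every set $A$ satisfies
$$\|P_Av_j\|^2\le W(n)\|v_j\|_\infty^2+2c\|P_Av_j\|_2^2\le16^{-k}+2\mu_j(A).$$
In particular $\|v_j\|\le2$, and the estimate for disjoint vectors completes (a). If $\gamma\in\Gamma_k(\xi)$ and $A\in\mathcal S_\gamma$, the same inequality gives
$$\sum_{j\in J_k}\|P_Av_j\|\le2k\,4^{-k}.$$
Each $\gamma<\xi$ belongs to $\Gamma_k(\xi)$ for all large $k$, so (c) follows.

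*The democracy index.* Let $H=\bigcup_kH_k$. Since $h=w$ on $H$ and $w$ is nonincreasing,
$$h(A\cap H)\le W(|A|)$$
for every finite $A$. If $\gamma<\eta$, then (7) shows that $h(A\setminus H)=\sum_kM_k\rho_k(A)$ is bounded on $\mathcal S_\gamma$, say by $C_\gamma$. For nonempty $A\in\mathcal S_\gamma$ and $|B|\ge|A|$, we obtain
$$\|1_A\|^2\le(2+C_\gamma)W(|A|)\le(2+C_\gamma)\|1_B\|^2.$$
So the basis is $\mathcal S_\gamma$-democratic.

On the other hand, in stage $k$ we have $W(|G_k|)\le W(n')\le W(m)+1$. Hence
$$\|1_{G_k}\|^2\ge M_k\ge kW(|G_k|).$$
Any $B\subset H$ with $|B|=|G_k|$ satisfies $\|1_B\|^2\le2W(|G_k|)$. Since $G_k\in\mathcal S_\eta$, the basis is not $\mathcal S_\eta$-democratic. ∎

**Lemma 4.** *Let $\xi\in\mathcal I$ and $1\le p<\infty$. Then $\ell_p$ has a $(p,\xi)$-system. If $p\ne1,2$, there is also a sequence lattice isomorphic to $\ell_p$ that has a $(p,\xi)$-system and $d=1$.*

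*Proof.* At stage $k$, apply Lemma 1 beyond all previously used coordinates, with $N=k$, $\theta=2^{-p}$ and $\varepsilon\le4^{-kp}$. Put $v_j=\mu_j^{1/p}$ and $c_j=1$ for $j\in J_k$. As before, take $\varepsilon$ small enough that (b) holds between stages. Since $\|P_Av_j\|_p=\mu_j(A)^{1/p}$, conditions (a)–(d) hold in $\ell_p$.

For the second assertion, reserve after stage $k$ a new interval $G_k$ with $|G_k|=k\le\min G_k$. The vectors $v_j$ then also form a system for the norm
$$\|x\|^p=\sum_{i\notin\bigcup G_k}|x(i)|^p+\sum_k\|P_{G_k}x\|_2^p.$$
This space is $\ell_p\oplus(\bigoplus_k\ell_2^k)_{\ell_p}$, which is isomorphic to $\ell_p$ for $1<p<\infty$ [12]. For each $k$, there are two $k$-element sets in $\mathcal S_1$ whose indicator vectors have norms $k^{1/2}$ and $k^{1/p}$. Hence $d=1$ when $p\ne2$. ∎

## 5. Proof of Theorem A

*Existence.* Let $\xi,\eta\in\mathcal I$. The unit vector basis of the reflexive lattice in Proposition 3 has type $(\infty,\eta)$. Proposition 2 with $Y=\{0\}$ gives a quasi-greedy basis of type $(\xi,\eta)$ in the same space. Similarly, $\ell_2$ has a basis of type $(\infty,\infty)$, and by Lemma 4 and Proposition 2 it has a quasi-greedy basis of type $(\xi,\infty)$.

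*Necessity.* We always have $u,d\ge1$. It remains to show that $(*)$ holds if some basis $(e_i)$ has $u=\omega_1$ or $d=\omega_1$. We use the elementary inequality
$$\sum_{i\in A}|a_i|\le4\max_{A'\subset A}\Big|\sum_{i\in A'}a_i\Big|. \tag{8}$$
For each $k$, define a finitely supported weight $\nu_k$ as follows.

- If $u=\omega_1$, choose a unit vector $x$, a norm-one functional $f$ and a finite set $B$ with $|f(P_Bx)|\ge2^k$. Put $\nu_k(i)=|e_i^*(x)f(e_i)|$ on $B$, and $\nu_k=0$ elsewhere.
- If $d=\omega_1$, choose nonempty finite sets with $|B|\le|B'|$ and $\|1_B\|\ge2^k\|1_{B'}\|$. Let $f$ be a norm-one functional norming $1_B$. Put $\nu_k(i)=|f(e_i)|/\|1_{B'}\|$ on $B$, and $\nu_k=0$ elsewhere.

In either case $\nu_k(\mathbb N)\ge2^k$. For $\gamma<\omega_1$, let $C_\gamma$ be the relevant $\mathcal S_\gamma$-unconditionality or $\mathcal S_\gamma$-democracy constant. By (8) and heredity, $|\nu_k|_\gamma\le4C_\gamma$ for all $k$. Thus $\nu=\sum_k2^{-k}\nu_k$ witnesses $(*)$. ∎

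## 6. Proof of Theorem B

We place all the spaces $Z(w,h)$ complementably in one reflexive space. The argument is an instance of the amalgamation method of Argyros and Dodos [3], and we give it in full.

A *code* is a sequence $b=((w_i,h_i,r_i))_{i\ge1}$ such that $(w,h)$ is admissible, $r_i\in\mathbb N$, and $W(r_i)\ge i$ for all $i$. Every admissible pair has a code. Write $Z_b=Z(w,h)$.

Let $T$ be the countable tree of nonempty finite initial segments $b|n$ of codes. Every infinite branch of $T$ comes from a code, because the conditions $W(r_i)\ge i$ force $\sum w_i=\infty$. We identify codes with branches.

For $x\in c_{00}(T)$, put $R_bx=(x(b|i))_{i\ge1}$. Let $E$ be the completion of $c_{00}(T)$ under
$$\|x\|_E=\sup_b\|R_bx\|_{Z_b}.$$
Its unit vectors $(e_t)_{t\in T}$ form a 1-unconditional basis. The $Z_b$-norm of a vector supported in $[1,n]$ depends only on $b|n$. Therefore $I_be_i=e_{b|i}$ defines an isometric embedding $I_b:Z_b\to E$, and $R_bI_b=\mathrm{Id}$.

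**Claim.** *The set $K=\bigcup_bI_b(B_{Z_b})$ is relatively weakly compact in $E$.*

Let $x_n\in I_{b_n}(B_{Z_{b_n}})$. Pass to a subsequence along which the sets $b_n\subset T$ converge pointwise to a set $s$. Then $s$ is a chain closed under initial segments, so it is finite or is a code. The vectors $P_sx_n$ thus lie in a bounded subset of a reflexive space, and we may assume that they converge weakly.

Put $z_n=x_n-P_sx_n$. If infinitely many $z_n$ vanish, we are done. Otherwise, we may assume that $b_n\setminus s\ne\emptyset$ for all $n$. Let $t_n$ be its shortest node. A node outside $s$ lies in only finitely many $b_n$, so we may assume that the $t_n$ are distinct. They are then pairwise incomparable, since all their proper predecessors lie in $s$.

It follows that each branch meets the support of at most one $z_n$. Hence $\|\sum a_nz_n\|_E\le\max|a_n|$, and $(z_n)$ is weakly null. The claim follows from the Eberlein–Šmulian theorem.

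By Krein's theorem, the closed absolutely convex hull $U$ of $K$ is weakly compact. Let $q_n$ be the gauge of $2^nU+2^{-n}B_E$. The Davis–Figiel–Johnson–Pełczyński lemma [8] states that
$$E_0=\Big\{x\in E:\|x\|_{E_0}:=\Big(\sum_{n\ge1}q_n(x)^2\Big)^{1/2}<\infty\Big\}$$
is a reflexive Banach space, that $U\subset B_{E_0}$, and that the inclusion $E_0\to E$ is bounded.

Both $U$ and $B_E$ are invariant under coordinate multipliers of modulus at most $1$. So the vectors $e_t$, normalized in $E_0$, form an unconditional basis of their closed span $E_1\subset E_0$. The maps $I_b:Z_b\to E_1$ and $R_b:E_1\to Z_b$ are bounded, and $R_bI_b=\mathrm{Id}$. Hence $E_1\cong Z_b\oplus V_b$ for some space $V_b$.

Let $\mathfrak R=\ell_2(E_1)$. This space is reflexive and has an unconditional basis. For every code $b$,
$$\mathfrak R\cong\ell_2(Z_b)\oplus\ell_2(V_b)\cong Z_b\oplus\mathfrak R.$$
Suppose $Y$ has a basis and contains a complemented copy of $\mathfrak R$. Then $Y\cong Z(w,h)\oplus Y$ for every admissible pair. This includes $w\equiv1$, $h\equiv0$, which gives $\ell_2$. Propositions 2 and 3 and Lemma 4 now provide all the stated types in $Y$. ∎

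## 7. Proof of Theorem C

*Part 1.* Let the space have cotype $q<\infty$, and let the basis be quasi-greedy and $\mathcal S_1$-democratic. Implied constants depend only on the space and the basis. Put
$$\varphi(n)=\inf\{\|1_B\|:n\le|B|<\infty\}.$$
This function is nondecreasing, and $\|1_A\|\lesssim\varphi(|A|)$ for $A\in\mathcal S_1$. Quasi-greediness gives $\|\sum_{i\in A}\pm e_i\|\lesssim\|1_A\|$ for all finite $A$ and all signs [16].

Split a set $A\in\mathcal S_1$ of size $mn$ into sets $A_1,\dots,A_m$ of size $n$. The cotype inequality yields
$$m^{1/q}\varphi(n)\le\Big(\sum_l\|1_{A_l}\|^q\Big)^{1/q}\lesssim\max_{\pm}\Big\|\sum_l\pm1_{A_l}\Big\|\lesssim\varphi(mn).$$

Now let $A=\{a_1<\dots<a_n\}$ be arbitrary, with $2^r\le n<2^{r+1}$. For $0\le l\le r$, the set $\{a_i:2^l\le i<2^{l+1},\ i\le n\}$ belongs to $\mathcal S_1$ and has at most $2^l$ elements. Therefore
$$\|1_A\|\lesssim\sum_{l=0}^r\varphi(2^l)\lesssim\sum_{l=0}^r2^{(l-r)/q}\varphi(2^r)\lesssim\varphi(n).$$
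Thus the basis is democratic.

*Part 2.* We have $Y\cong\ell_p\oplus Y$. Apply Lemma 4 and Proposition 2. ∎

Every quasi-greedy basis of $\ell_1$ or $\ell_2$ is democratic [10, 16]. Together with Theorem C and the unconditional bases in Lemma 4, this gives the complete list for $\ell_p$.

**Corollary 5.** *Let $1\le p<\infty$. The set of types of quasi-greedy bases of $\ell_p$ is $(\mathcal I\cup\{\infty\})\times\{\infty\}$ if $p\in\{1,2\}$, and $(\mathcal I\cup\{\infty\})\times\{1,\infty\}$ otherwise.*

## 8. Proof of Theorem D

It suffices to find probability vectors $\mu_j$ such that
$$\text{for each }\gamma<\omega_1,\qquad|\mu_j|_\gamma\le2^{-j}\ \text{ for all large }j. \tag{9}$$
Then $\nu=\sum_j\mu_j$ witnesses $(*)$.

**Every hierarchy, assuming $\mathfrak p>\omega_1$.** The assumption says the following. Given $\aleph_1$ subsets of a countable set whose finite intersections are all infinite, some infinite set is contained in each of them up to finitely many elements.

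Consider the countable set of pairs $(k,\mu)$, where $k\in\mathbb N$ and $\mu$ is a probability vector. For $\gamma<\omega_1$ and $n\in\mathbb N$, put
$$\mathcal M_{\gamma,n}=\{(k,\mu):k\ge n,\ |\mu|_\gamma\le2^{-k}\}.$$
By Lemma 1, finite intersections of these sets are infinite. Take an infinite set almost contained in each of them, and select from it pairs $(k_j,\mu_j)$ with $k_1<k_2<\cdots$. These vectors satisfy (9).

**One hierarchy, in ZFC.** For integers $r\ge0$, put $(\omega(r+1))[n]=\omega r+n+1$. This defines the families below $\omega^2$, and
$$\mathcal S_{\omega r}\subset\mathcal S_{\omega r+1}\subset\mathcal S_{\omega(r+1)}.$$
For countable $\xi$, Lemma 1 involves only the families up to $\xi$. So we can choose probability vectors $\mu_j$ with $|\mu_j|_{\omega j}\le2^{-j}$, and integers $m_1<m_2<\cdots$ with $\operatorname{supp}\mu_j\subset[1,m_j]$.

Write $\mathcal S_\gamma^{\,j}$ for the family of members of $\mathcal S_\gamma$ contained in $[1,m_j]$. The successor formula gives
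$$\mathcal S_\gamma^{\,j}\subset\mathcal S_\delta\ \Longrightarrow\ \mathcal S_{\gamma+n}^{\,j}\subset\mathcal S_{\delta+n}\qquad(n\in\mathbb N). \tag{10}$$
Call $\gamma$ *slow* if, for every integer $r\ge0$, we have $\mathcal S_\gamma^{\,j}\subset\mathcal S_{\omega(j-r)}$ for all large $j$. Taking $r=0$ shows that (9) holds at every slow ordinal. We continue the hierarchy so that all countable ordinals are slow.

The ordinals $\omega r$ are slow, and by (10) successors of slow ordinals are slow. Let $\lambda\ge\omega^2$ be a limit ordinal whose predecessors are all slow. Choose $\delta_1<\delta_2<\cdots$ with supremum $\lambda$. Then choose $j_1<j_2<\cdots$ such that
$$\mathcal S_{\delta_l}^{\,j}\subset\mathcal S_{\omega(j-k)}\qquad(l\le k,\ j\ge j_k).$$
Let $\kappa(n)$ be the largest $k$ with $m_{j_k}\le n$, or $1$ if there is none. Define
$$\lambda[n]=\delta_{\kappa(n)}+n+1.$$
This sequence increases strictly to $\lambda$.

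Suppose $j_k\le j<j_{k+1}$ and $\emptyset\ne A\in\mathcal S_\lambda^{\,j}$. Then $A\in\mathcal S_{\lambda[n]}$ for some $n\le\min A\le m_j$, so $\kappa(n)\le k$. By (10), $A\in\mathcal S_{\omega(j-k)+n+1}$. Since $n\le\min A$, it follows that $A\in\mathcal S_{\omega(j-k+1)}$. As $k\to\infty$ with $j$, the ordinal $\lambda$ is slow. ∎

**Remark.** In the last construction one may choose the $\delta_k$ with $\mathcal S_{\delta_k}\subset\mathcal S_{\delta_{k+1}}$, as in [6, §2]. The resulting hierarchy then also satisfies the nesting convention imposed there.
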